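# Fully Dynamic Multiple Knapsack with Update Time $2^{O(\varepsilon^{-1}(\log\log\varepsilon^{-1})^2)}+\log^{O(1)}N$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In Multiple Knapsack we are given $n$ items with positive sizes and values, and $m$ bins with positive capacities. The goal is to pack a set of items of maximum total value. Put $N=n+m$.

In the fully dynamic problem, items and bins are inserted and deleted. The algorithm maintains a packing implicitly and answers queries about it. As in [1], arithmetic operations and comparisons have unit cost.

### Previous results

**Dynamic.** For $m\le n$, Eberle, Megow, Nölke, Simon and Wiese [1] maintain a $(1-\varepsilon)$-approximation with update time
$$2^{f(1/\varepsilon)}\big(\tfrac1\varepsilon\log n\log v_{\max}\big)^{O(1/\varepsilon)}(\log S_{\max})^{O(1)}+O\big(\tfrac1\varepsilon\log\bar v\log n\big).$$
Here $f$ is quasi-linear, $v_{\max}$ and $S_{\max}$ are the largest value and capacity, and $\bar v$ is a bound on values known in advance. An item query takes $O(\varepsilon^{-2}\log n)$ time. Henzinger, Neumann, Räcke and Schmid [2] improved the case of a single bin. I know of no improvement for the general problem.

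**Static.** Chekuri and Khanna [3] gave a PTAS, and Jansen [4] gave an efficient PTAS. The best known running time is Jansen's $2^{O(\varepsilon^{-1}\log^4\varepsilon^{-1})}+\mathrm{poly}(n)$ [5]; see [6] for a 2026 account. Jansen could lower $\log^4$ to $\log^2$ under a modified round-up conjecture for bin packing, which a recent preprint disproves [7].

### New results

For $0<\varepsilon\le1/16$, let $F(\varepsilon)$ denote a bound of the form $2^{O(\varepsilon^{-1}(\log\log\varepsilon^{-1})^2)}$.

**Theorem 1.** There is a deterministic fully dynamic algorithm that maintains a $(1-\varepsilon)$-approximate solution to Multiple Knapsack with worst-case update time
$$F(\varepsilon)+\log^{O(1)}N,$$
where the exponent of the logarithm is an absolute constant. It reports:

- the solution value in $O(1)$ time;
- the bin of a given item, or that it is unpacked, in $O(\log N)$ time;
- the whole solution in $O(\log N)$ time per packed item.

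Compared with [1], the exponent of $\log n$ drops from $O(1/\varepsilon)$ to $O(1)$, and the magnitudes of values and capacities disappear from the bound. The dependence on $\varepsilon$ also beats the best static bound, including the conditional one.

**Corollary 2.**

(a) Static Multiple Knapsack has a $(1-\varepsilon)$-approximation running in time $F(\varepsilon)+O(N\log N)$.

(b) Given $n$ items that fit into $k\ge16$ unit bins, one can pack them into $k+1$ bins in time $2^{O(k(\log\log k)^2)}+O(n)$.

Part (b) improves the $2^{O(k\log^2k)}+O(n)$ bound of Jansen, Kratsch, Marx and Schlotter [8].

With two bins, unit values and $\varepsilon<1/n$, an approximation scheme decides Partition (cf. [9]). So a dependence of $2^{o(1/\varepsilon)}$ would give a subexponential algorithm for Subset Sum. Our exponent is within a factor $(\log\log\varepsilon^{-1})^2$ of this barrier. The hidden constants are large and have not been optimized.

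### Method and credit

Several ingredients come from earlier work:

- We recompute after each update from samples of sorted value classes, as in [1].
- We treat the largest bins separately and use a configuration LP for the others, as in [4, 5].
- We use guessing by value classes [3], linear grouping [10], discrepancy rounding [11, 12] and multiplicative weights [13].

The main new tool is Lemma 7. To describe $n$ sizes while losing $L$ items, linear grouping uses $n/L$ thresholds. We show that a polylogarithmic factor fewer numbers suffice when the bins hold many items. Then all but the most valuable items in the largest bins can be summarized by $O(1/\varepsilon)$ bits.

## 2. Tools

Let $K=\lceil C/\varepsilon\rceil$ for a sufficiently large absolute constant $C$. It suffices to obtain the ratio $1-O(1/K)$, with constants independent of $C$. Put
$$\delta=1/K,\quad \ell=\lceil8\log_2K\rceil,\quad \tau=\ell^3,\quad g=\tau^9,\quad \Lambda=\tau^{12},\quad M=5\tau K.$$

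We use three standard results:

- Knapsack has an FPTAS [14].
- A transportation problem with integer supplies and capacities has an integral optimum. It can be found in time polynomial in the number of nodes and the logarithm of the supplies and capacities [15].
- **Majorization** [16, Chapters 2 and 5]. Let $y,x\in\mathbb R^p$ be nondecreasing, with $\sum_{i\le r}y_i\le\sum_{i\le r}x_i$ for all $r$. Then $Py\le x$ for some doubly stochastic matrix $P$.

### Groups

Let $r_0=0$ and $r_{i+1}=r_i+\max(1,\lfloor r_i/K\rfloor)$. The *groups* of a list of length $p$ are the index intervals $(r_i,r_{i+1}]$, truncated at $p$.

There are $O(K\log(2+p/K))$ groups, each with at most $\max(1,p/K)$ entries. The group containing $r$ ends no later than $\phi(r)=r+\lfloor r/K\rfloor$.

**Lemma 3.**

(a) Take a list of containers with valued contents, sorted by nonincreasing capacity. Reduce each capacity to the last one in its group. The contents can be redistributed, at most one original content per container, so that a $1-\delta$ fraction of the value is retained.

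(b) Take a list of items sorted by nondecreasing size, whose first $p$ items are packed. Increase each size to the last one in its group. At least $(1-\delta)p$ enlarged items fit into the places of those $p$ items.

*Proof.* (a) Cut the list into runs of $K$ and discard the cheapest content of each complete run. If the $r$-th survivor had index $p$, then $p\ge r+\lfloor p/K\rfloor\ge\phi(r)$. So it fits into reduced container $r$.

(b) Put enlarged item $r$ in the place of item $\phi(r)$ whenever $\phi(r)\le p$. The map $\phi$ is injective and omits at most $p/K$ of the numbers $1,\dots,p$. ∎

### Slots and deficits

A *slot* is space reserved in a bin for one item.

For a finite multiset $X$ of sizes, possibly with fractional multiplicities, let $X(s)$ be the total multiplicity of the sizes that are at least $s$. We say that $Z$ *covers $X$ with deficit $e$* if
$$Z(s)\ge X(s)-e\qquad\text{for all }s>0.$$
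In that case all but $e$ units of $X$ can be fractionally matched to elements of $Z$ that are at least as large: discard the $e$ largest units and match in decreasing order.

**Lemma 4.** Suppose $p$ bins have total free space at least the total size of a fractional multiset $X$. Then we can cut slots from this space that cover $X$ with deficit $p+1$.

If the bins are given as runs with equal free space, the output consists of runs of identically cut bins. The time is polynomial in the number of input runs, the number of distinct sizes, and the logarithms of the multiplicities.

*Proof.* Take the integral multiset with counting function $\lfloor X(s)\rfloor$. Its total size is at most that of $X$. Place its elements in sorted order. When an element does not fit, discard it and move to the next bin.

In each closed bin, the placed elements together with the discarded one exceed the free space. So we never run out of bins, and we discard at most $p$ elements.

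Consecutive bins of one run that see only one size are cut identically, and are processed in one step. ∎

**Lemma 5 (Beck–Fiala rounding [11]).** We are given finitely supported distributions on nonnegative vectors of $\ell_1$-norm at most $t$. In polynomial time we can choose one vector from each support so that their sum is within $2t$ of the sum of the means in every coordinate.

*Proof.* Suppose $f>0$ of the probabilities lie strictly between 0 and 1. They belong to at most $f/2$ distributions. Call a coordinate *active* if its entries in these $f$ vectors sum to more than $2t$. Fewer than $f/2$ coordinates are active.

Hence we can move these $f$ probabilities along a line that preserves the total of each distribution and every active coordinate. Move until one probability reaches 0 or 1, and repeat. After a coordinate becomes inactive, it changes by at most $2t$ in total. ∎

## 3. The data structure

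### Stored data

Items are kept in *classes*, each with an *anchor* value. A new item of value $v$ joins a class whose anchor is within a factor $1+\delta$ of $v$. If there is none, it starts a class with anchor $v$. Empty classes are deleted. Any two anchors therefore differ by a factor greater than $1+\delta$.

We keep balanced search trees for:

- each class, ordered by size, with subtree counts and sums of true values;
- the anchors, with the minimum item size in each subtree;
- the bins, ordered by nonincreasing capacity, with subtree counts;
- the identifiers of items and bins.

Ties are broken by identifier. An update changes these trees in $O(\log N)$ time.

### The rounded instance

After each update we build a rounded instance. If no item fits anywhere, we output the empty packing. Otherwise let $u$ be the largest anchor of a class that contains an item fitting the largest bin.

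1. Replace each value by its anchor, and keep only the classes with anchors in $[\delta u/N,u]$. Higher classes have no usable item, and lower classes have total value at most $\delta u$.
2. In each class, round the sizes up as in Lemma 3(b). A group within a class is called a *type*.
3. Round the capacities down as in Lemma 3(a).

When values are equal within classes, some optimal packing uses a prefix of each class. So by Lemma 3 these steps lose only a factor $1-O(\delta)$. Every packing of the rounded instance is feasible for the original one, and its true value is within a factor $1+\delta$ of its rounded value.

The first item of each class and the largest bin keep their sizes, so the rounded optimum lies in $[u,Nu]$. We try $O(\log N)$ scalings of the values, one of which puts this optimum in $[K,2K]$. For each scaling we keep only the first $\lfloor2K/v\rfloor$ items of a class of value $v$. For the correct scaling, this pruning does not change the optimum.

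There are $\mathrm{poly}(K,\log N)$ types and bin groups, and rank searches extract them in $\mathrm{poly}(K,\log N)$ time. Pruning and the separation of anchors give, for every $0<\theta\le1/K$:
$$\text{only }O(K^2/\theta)\text{ items, of }O(K^2\log^2(1/\theta))\text{ types, have value above }\theta.\tag{1}$$

From now on, sizes, values, capacities $c_\beta$ and $\mathrm{OPT}$ refer to this instance.

A packing is stored as a list of *records*. A record names an interval of ranks in one class, starting at some $r$, and integers $\beta,o,p$. It sends the item of rank $r+i$ to the bin of rank $\beta+\lfloor(o+i)/p\rfloor$.

**Proposition 6.** In time $2^{O(K\log^2\Lambda)}\log^{O(1)}N$ we can compute a feasible packing given by $\mathrm{poly}(K,\log N)$ records. If $K\le\mathrm{OPT}\le2K$, its value is at least $\mathrm{OPT}-O(1)$.

Sections 4–6 prove this proposition.

## 4. Describing many sizes with few numbers

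A *ruler* consists of numbers $a,h$ with $a>gh>0$, and a partition of $\{0,\dots,g\}$ into intervals called *cells*. Its *level* $i\in\{-g,\dots,g\}$ has size $a+ih$. Its *range* is $(a-gh,a+gh]$, and its *width* is $2gh$.

A *frame* is a list of *rigid sizes* and rulers. There are two kinds of slots over a frame:

- A *rigid slot* has one of the rigid sizes.
- An *elastic slot* has a ruler and a level in $\{0,\dots,g\}$, which gives its size.

For a multiset of slots we define three notions.

- Its **load** is its total size plus four times the largest width of a ruler it uses (plus zero if it uses none). Load is subadditive under unions.
- Its **signature** records the number of slots of each rigid size. For each cell, it also records the number of slots in that cell and the sum of their levels. Signatures are additive, and the signature determines the load.
- A **stretching** gives each elastic slot a distribution on the levels $\{-g,\dots,g\}$ whose mean is at most the slot's own level. Together with the rigid slots, this yields a fractional multiset of sizes.

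**Lemma 7 (coarsening).** Let $X=X_1\uplus\dots\uplus X_M$ be a multiset of $n\le2^\ell$ positive sizes, and let $L\ge g$ be an integer. There are a frame and a multiset $Y=Y_1\uplus\dots\uplus Y_M$ of at most $n$ slots over it with the following properties.

(a) The load of $Y_\beta$ is at most the total size of $X_\beta$.

(b) The frame has $O\big(\frac n{\tau L}+\frac{Mg}L+g\big)$ rigid sizes and cells. Each rigid size is an element of $X$, or $2^{-\ell}$ times an element of $X$. For each ruler, $a$ and $a+gh$ are elements of $X$.

(c) Every number lies in the ranges of at most $2\tau^2$ rulers.

(d) Every multiset $Y'$ of slots with the same signature as $Y$ has a stretching that covers $X$ with deficit $O(L)$.

The proof distinguishes two situations. Where sizes are concentrated above a much wider stretch, shrinking one element across that stretch pays for enlarging many others. The resulting surplus permits coarse rounding. Almost everywhere else, elastic slots are affordable, and for them only counts and sums matter. Randomness is used only to prove existence.

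*Proof.*

**Step 1: tiny elements.** Let $s^*$ be the largest element. Remove it, along with all elements of size at most $2^{-\ell}s^*$. In the part that contained $s^*$, create one rigid slot of size $2^{-\ell}s^*$ for each removed tiny element.

These slots have total size at most $s^*$, and they cover the removed elements with deficit 1. All remaining elements lie in $(2^{-\ell}s^*,s^*]$.

**Step 2: blocks and modes.** Put $U=\tau^2$ and $D=\tau^4L$. Sort the remaining elements increasingly and cut them into blocks $1,\dots,\nu$ of $D$ elements each; the last block may be smaller. Let $z_b$ be the largest element of block $b$, and put $z_b=0$ for $b\le0$.

Block $b$ has *mode $\lambda$* if $\lambda$ is the least number in $\{U,2U,4U,\dots\}$ with
$$z_{b-\lambda}-z_{b-2\lambda}\ge g\,(z_b-z_{b-\lambda}).\tag{2}$$
This forces $\lambda<b$, so at most $\ell$ such modes occur.

If no $\lambda$ satisfies (2), the block has mode *smooth* provided that
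$$z_{b-1}-z_{b-2U}\ge9\,(z_b-z_{b-1}).\tag{3}$$
All other blocks are *irregular*. Elements inherit the mode of their block.

*Claim: any $U$ consecutive blocks include $O(\ell^2)$ irregular ones.*

Let $b_0$ be the first irregular block among them, and put $\Phi(b)=z_b-z_{b_0-U}$. Since (2) fails at $b_0$ for every $\lambda$,
$$z_{b_0}-z_{b_0-2\lambda}<(g+1)(z_{b_0}-z_{b_0-\lambda}).$$
Applying this $\ell$ times gives $z_{b_0}\le(g+1)^\ell\Phi(b_0)$. Hence $\Phi(b_0)\ge(2g+2)^{-\ell}s^*$.

At each later irregular block $b<b_0+U$, the failure of (3) gives $9(z_b-z_{b-1})>\Phi(b-1)$. Thus $\Phi(b)>\frac{10}9\Phi(b-1)$. Since $\Phi$ is nondecreasing and at most $s^*$, this happens $O(\ell\log g)=O(\ell^2)$ times. This proves the claim.

Consequently, the irregular blocks contain
$$O(\ell^2)(\nu/U+1)D=O(n/\tau+\tau D)\tag{4}$$
elements.

**Step 3: clusters and donors.** For each $\lambda$, cut the block indices into windows of length $\lambda$. The blocks of mode $\lambda$ in one window form a *cluster*. If $b^*$ is the last block of a cluster, each of its elements is given
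$$\text{ceiling }z_{b^*},\qquad\text{floor }z_{b^*-2\lambda},\qquad\text{span }z_{b^*}-z_{b^*-\lambda}.$$
These elements lie in $[z_{b^*-\lambda},z_{b^*}]$. Raising one to its ceiling costs at most its span. By (2), lowering one to its floor frees at least $g$ times its span.

An element of a smooth block $b$ has floor $z_{b-2U}$ and span $z_b-z_{b-1}$. By (3), lowering it to its floor frees at least nine times its span.

Split the remaining elements of each $X_\beta$ into *bundles* of $g$ elements, with at most one smaller bundle per part. In each bundle and for each mode, call the $\tau^7$ elements of largest span *donors*. If the bundle has fewer elements of that mode, all of them are donors. The other elements that have a mode are *regular*. The number of donors is at most
$$(\ell+1)\tau^7(n/g+M)\le n/\tau+Mg.\tag{5}$$

Put $p_\lambda=U/(2\lambda)$, so that $\sum_\lambda p_\lambda\le1$. A regular element of mode $\lambda$ is *safe* if its cluster has at least $2D/p_\lambda$ regular elements in earlier blocks.

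A cluster has at most $2D/p_\lambda+D\le5D\lambda/U$ unsafe regular elements. There are at most $2\nu/\lambda$ clusters of mode $\lambda$. So the total number of unsafe regular elements in clusters is at most
$$10\ell\nu D/U=O(n/\tau+D).\tag{6}$$

**Step 4: creating the slots.** Apply the following rules in order. They produce rigid slots unless stated otherwise, and slots of size zero are discarded.

1. Each bundle independently selects at most one $\lambda$, choosing $\lambda$ with probability $p_\lambda$. If it has regular elements of the selected mode, it raises all of them to their ceilings. It then lowers one uniformly random donor of that mode to its floor.
2. Each bundle that has regular smooth elements lowers one uniformly random smooth donor to its floor. A regular element of a smooth block $b$ becomes an elastic slot on the ruler $a=z_{b-1}$, $h=(z_b-z_{b-1})/g$, at the lowest level that holds it. If $z_b=z_{b-1}$, it becomes a rigid slot of size $z_b$ instead.
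3. A safe element of block $b$ that was not raised is rounded down to $z_{b-1}$.
4. Sort all elements not yet treated and cut them into runs of $L$. Round each down to the smallest element of its run.

A ruler carries at most $D$ slots. Put $q=\tau^3$. Make a singleton cell of each multiple of $g/q$, and of the level of every $(D/q)$-th slot in sorted order. The intervals between these levels are the other cells.

There are $O(q)$ cells per ruler. Each non-singleton cell has diameter at most $g/q$ and contains at most $D/q$ slots.

**Proof of (a).** A donor's span is at least that of every regular element of the same mode in its bundle. So in rule 1, the donor pays for the at most $g$ raised elements.

In rule 2, let $\sigma$ be the largest span of a regular smooth element of the bundle. Rounding up to levels costs at most $g\cdot\sigma/g=\sigma$. The width term of the load is at most $8\sigma$. The donor frees at least $9\sigma$.

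Rules 3 and 4 only decrease sizes. Subadditivity of load now gives (a).

**Proof of (b).** By (4)–(6), rule 4 treats $O(n/\tau+Mg+\tau D)$ elements. It therefore creates $O(n/(\tau L)+Mg/L+\tau^5)$ sizes. There are at most $\nu+1$ other rigid sizes, and $O(\nu q)=O(n/(\tau L)+\tau^3)$ cells. All sizes and rulers have the stated form.

**Proof of (c).** By (3), the range of the ruler of block $b$ is contained in $(z_{b-2U},z_b]$. A number lies in at most $2U$ of these intervals.

**Proof of (d), first part: for some outcome, $Y$ covers $X$ with deficit $3L+1$.**

Consider the elements that remain after Step 1. Fix a block $b$ and a threshold $s\in(z_{b-1},z_b]$. An element can pass from size at least $s$ to size below $s$ in three ways.

*By rule 4.* This affects at most $L$ elements.

*As a lowered donor.* A donor of mode $\lambda$ that does so lies in a block of $[b,b+2\lambda)$. A smooth one lies in a block of $[b,b+2U)$. The expected number of lowered donors of these kinds is at most
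$$\sum_\lambda\frac{2\lambda Dp_\lambda}{\tau^7}+\frac{2UD}{\tau^7}\le\frac{(\ell+2)UD}{\tau^7}\le L.$$
Bundles are independent, and each contributes at most 2. By Chernoff's bound, the number exceeds $2L$ with probability at most $e^{-L/6}$.

*By rule 3.* This affects only safe elements of block $b$, so at most $D$ elements. If there is one, its cluster has at least $2D/p_\lambda$ regular elements in earlier blocks. Each of these is smaller than $s$, and with probability $p_\lambda$ is raised to at least $s$. A bundle contributes at most $g$ of them. By Chernoff's bound, at least $D$ are raised, except with probability $e^{-D/(4g)}$. The raised elements cancel the loss from rule 3.

The two bad events depend only on $b$. Since $\nu\le2^\ell$, $L\ge\tau^9$ and $D/g\ge\tau^4$, a union bound shows that some outcome avoids all of them. Fix that outcome. Including Step 1, the deficit is at most $3L+1$.

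**Proof of (d), second part: stretching $Y'$.**

The rigid slots of $Y$ and $Y'$ agree. Fix a ruler, and let $x$ and $x'$ be the nondecreasing lists of its slot levels in $Y$ and $Y'$.

Each cell has the same count and sum in both lists. So their prefix sums agree at the end of each cell and throughout singleton cells. Elsewhere they differ by at most $(D/q)(g/q)=gL/U$.

Obtain $y$ from $x$ by replacing its first $\lceil L/U\rceil$ entries (or all of them, if there are fewer) by $-g$. Each replacement decreases an entry by at least $g$, and $x'$ is nonnegative. Hence every prefix sum of $y$ is at most the corresponding prefix sum of $x'$.

By majorization, $Py\le x'$ for some doubly stochastic $P$. Give the $i$-th slot of $Y'$ the level $y_j$ with probability $P_{ij}$. This is a stretching, and its fractional multiset of levels is exactly $y$.

Passing from $x$ to $y$ lowers the counting function by at most $\lceil L/U\rceil$, and only within the ruler's range. By (c), the total additional deficit is at most $2U\lceil L/U\rceil\le4L$. ∎

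## 5. Layouts and the linear program

We distinguish three kinds of items:

- *heavy* items have value above $1/\Lambda$;
- *light* items have value in $(K^{-5},1/\Lambda]$;
- the rest are *dust*.

By (1), at most $2^\ell$ items are not dust. We split the light items into at most $\ell$ *bands*, with values in $(v/2,v]$ for $v=2^{-i}/\Lambda$.

We also distinguish three kinds of bins:

- the first $\min(m,M)$ bins are *top* bins;
- a bin group with at least $K^4$ bins is *deep*;
- all other bins are *middle* bins.

Deep groups begin after rank $K^5>M$. There are at most $2K^5$ middle bins, counting a possibly truncated last group.

A *layout* over a frame gives each top bin $\beta$ a multiset of slots with load at most $c_\beta$.

### 5.1 The LP of a layout

Let $w_\beta$ be the largest width of a ruler used in top bin $\beta$, or 0 if there is none. Let $\mu_\beta$ be the total size of its slots when every elastic slot is set to level $-g$. The *budget* of the bin is $c_\beta-4w_\beta-\mu_\beta\ge0$.

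The LP maximizes the total value assigned. It has nonnegative variables for:

1. assigning a type to a rigid slot that is large enough;
2. assigning a light type to an elastic slot at a level $i\in\{-g,\dots,g\}$ that is large enough, which uses $(i+g)h$ of the bin's budget per unit;
3. assigning a dust type to a top bin, which uses the type's size from the budget per unit;
4. assigning a *configuration* (a multiset of available items that fits one bin) to a middle bin or a deep group.

The constraints are:

- No type is used beyond its multiplicity.
- No budget is exceeded.
- Each slot and each middle bin receives a total amount of at most 1.
- Each deep group $G$ receives a total amount of at most $|G|$.

### 5.2 Enumerating layouts

**Lemma 8.** In time $2^{O(K\log^2\Lambda)}$ we can list layouts, each with $\mathrm{poly}(K)$ slots, in which every number lies in at most $2\tau^2\ell$ ruler ranges. If $\mathrm{OPT}\le2K$, one of them has LP value at least $\mathrm{OPT}-O(1)$.

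*Proof.* Fix an optimal packing that uses a prefix of each class. We first build a reference layout from it, and then describe the enumeration.

**Heavy items.** Let $H$ be the set of heavy items in the packing, so $|H|\le2K\Lambda$. Regard the place of each such item as a container, and apply Lemma 3(a). This loses value at most 2.

The reduced containers in top bins become rigid slots. We use one rigid size for each of the $O(K\log\Lambda)$ groups, and each is used at most $2\Lambda$ times. The other bins remain feasibly packed.

**Light items.** For the band $(v/2,v]$, apply Lemma 7 to its items in top bins, with $L=\lceil1/(v\ell)\rceil\ge\Lambda/\ell\ge g$. There are at most $4K/v$ such items. So the number of rigid sizes and cells is
$$O\Big(\frac{K\ell}\tau+\frac{Mg\ell}\Lambda+g\Big)=O(K/\ell^2).\tag{7}$$

Take the disjoint union of the heavy frame and the band frames. The slots just constructed form a layout $Y$ over it. In each top bin, the load of $Y$ is at most the size of the non-dust items in the optimal packing.

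**Enumerating frames.** The set $H$ is determined by counts $p_v$, one for each heavy class, with $\sum_vp_vv\le2K$. The number of such count vectors is at most
$$e^{2K}\prod_v\frac1{1-e^{-v}}\le e^{2K}\prod_v\Big(1+\frac1v\Big)=2^{O(K\log^2\Lambda)}.$$
Indeed, $O(K\log\Lambda)$ classes have $1/\Lambda<v\le1$, and the classes with $v>1$ satisfy $\sum1/v=O(K)$. The set $H$ determines the heavy frame.

By (7), all bands together have $O(K/\ell)$ rigid sizes and cells. By Lemma 7(b), each is specified by $O(\ell)$ bits. So there are $2^{O(K)}$ choices for the band frames.

We enumerate all these choices and discard those that violate the overlap bound. By Lemma 7(c), the frame of $Y$ survives.

**Enumerating signatures.** We need only consider signatures whose $O(K\log\Lambda)$ heavy coordinates are at most $2\Lambda$ and whose $O(K/\ell)$ other coordinates are at most $g2^\ell$. There are $2^{O(K\log^2\Lambda)}$ of them.

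For each frame and each such signature, we compute a layout of minimum total load, if one exists. We use dynamic programming over the top bins, where the state is the signature accumulated so far. A transition tries every signature for the next bin.

Transitions are easy to test. A count $p$ and a level sum are realizable in a cell $[i,i']$ exactly when the sum lies in $[pi,pi']$, and the signature determines the load. The total time is $2^{O(K\log^2\Lambda)}$.

**LP value.** Let $Y'$ be the listed layout with the frame and signature of $Y$. We construct a solution of its LP.

Middle and deep bins keep their contents. The heavy items of the top bins fit, because $Y'$ has the same heavy slots as $Y$.

For each band, Lemma 7(d) gives a stretching of its slots in $Y'$ that fractionally holds all but $O(L)$ of its top-bin items. The loss is $O(Lv)=O(1/\ell)$ per band, and $O(1)$ in total.

Mean levels do not increase under stretching. So at least $c_\beta-\mathrm{load}(Y'_\beta)$ of each budget remains. The total load of $Y'$ is at most that of $Y$. Hence the remaining budgets together fractionally hold all the dust of the top bins. ∎

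### 5.3 Solving the LP

**Lemma 9.** For each listed layout, a $(1-O(\delta))$-approximate LP solution can be found in $\mathrm{poly}(K,\log N)$ time.

*Proof.* We follow [13]. The LP is a packing LP with $R=\mathrm{poly}(K,\log N)$ rows. Delete the rows with right-hand side 0, together with the columns that use them. Scale the other right-hand sides to 1. Let $V$ be the optimum.

Start with prices $y_i=1$ and repeat the following steps.

1. Find a column whose price-to-value ratio is within a factor $\alpha=1+O(\delta)$ of the minimum.
2. Add the amount of it for which the largest increase of a row is 1.
3. Multiply each $y_i$ by $1+\delta d_i$, where $d_i$ is the increase of row $i$.

Stop when the largest row total $T$ reaches $K^2\ln R$. This takes $O(RK^2\log R)$ iterations.

The minimum ratio is at most $\|y\|_1/V$. So an iteration that gains value $\Delta$ multiplies $\|y\|_1$ by at most $e^{\delta\alpha\Delta/V}$. If the total gain is $W$, then
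$$(1+\delta)^T\le\|y\|_1\le Re^{\delta\alpha W/V}.$$
Dividing the solution by $T$ makes it feasible, with value $W/T\ge(1-O(\delta))V$.

It remains to find the columns. Those of kinds 1–3 can be listed. For a fixed middle bin or deep group, a configuration with $p_t$ items of type $t$ has a ratio of the form
$$\frac{\pi_0+\sum_tp_t\pi_t}{\sum_tp_tv_t},$$
with positive prices $\pi$. If $\rho_1$ is the best ratio of a one-item configuration, the minimum ratio $\rho^*$ lies in $[\rho_1/N,\rho_1]$.

For each $\rho=\rho_1(1+\delta)^{-j}$ in this interval, run the knapsack FPTAS with profits $\rho v_t-\pi_t$. Omit types with nonpositive profit, and encode each multiplicity by $O(\log N)$ items using binary splitting.

When $\rho^*\le\rho\le(1+\delta)\rho^*$, the optimal profit is at least $\pi_0$. The returned configuration then has profit at least $(1-\delta)\pi_0$, so its ratio is at most $\rho/(1-\delta)$. ∎

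## 6. Rounding

**Lemma 10.** Given a listed layout and an LP solution of value $W$ from Lemma 9, we can compute in $\mathrm{poly}(K,\log N)$ time the records of a feasible packing of value at least $(1-O(\delta))W-O(1)$.

*Proof.* We first cut the bins, and at most $5\tau$ temporary extra bins, into slots of fixed sizes. These slots will admit a fractional assignment of value $(1-\delta)W-O(1)$. We then assign the items integrally and remove the extra bins.

**Top bins.** Keep the rigid slots. The LP gives each elastic slot a distribution on levels, where unused probability is put on level $-g$.

Represent level $i$ of a slot in bin $\beta$ by a vector with two entries:

- 1 in the coordinate indexed by its ruler and $i$;
- $(i+g)h/w_\beta\le1$ in the coordinate indexed by $\beta$.

Apply Lemma 5 with $t=2$ to fix all levels. The space used in bin $\beta$ grows by at most $4w_\beta$, which was withheld from its budget. So the slots fit, and they leave at least the space that the LP assigned to dust.

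The number of slots at each level of each ruler changes by at most 4. A ruler's total number of slots is unchanged, so it affects the counting function only within its range. The deficit is therefore at most
$$4(2g+1)\cdot2\tau^2\ell\le\Lambda.$$
Only light items were assigned to elastic slots, so the lost value is at most 1.

Apply Lemma 4 to the dust. This loses at most $(M+1)K^{-5}\le1$.

**Middle bins.** Skip this step if there are none. Otherwise let $c$ be the largest middle capacity. All extra bins have capacity $c$.

Remove the dust from the configurations. Pad each bin's distribution with the empty configuration.

For $0\le i<\ell$, let *size class* $i$ consist of the non-dust types with size in $(2^{-i-1}c,2^{-i}c]$. Number its at most $2^\ell$ types in order of nonincreasing size. Represent a configuration by a vector with these coordinates:

- for each size class $i$ and each dyadic interval of $\{1,\dots,2^\ell\}$, the number of its items whose type lies in that interval, multiplied by $2^{-i-1}$;
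- its total size divided by $c$.

Each type lies in $\ell+1$ dyadic intervals, so the norm is at most $t=\ell+2$. Use Lemma 5 to choose one configuration per bin, and turn its items into slots.

Every prefix is a disjoint union of at most $\ell$ dyadic intervals. So size class $i$ is covered with deficit at most $\ell\cdot2t\cdot2^{i+1}=4\ell t\,2^i$. We add extra bins as follows.

- For each $i$, add $4\ell t$ bins, each cut into $2^i$ slots of size $2^{-i}c$. This removes the deficit of size class $i$.
- Add one bin cut into $2^\ell$ slots of size $2^{-\ell}c$. It holds all smaller non-dust items.
- Add $2t$ empty bins. The chosen configurations exceed the fractional ones in total size by at most $2tc$, so this restores the space needed for the dust.

Lemma 4 now places the dust, losing $O(K^5)$ items of total value $O(1)$. We have added $4\ell^2t+1+2t\le5\tau$ bins.

**Deep groups.** Consider a group of $p\ge K^4$ bins of capacity $c'$. Multiply its LP variables by $1-\delta$. The items assigned to it now have total size at most $(1-\delta)pc'$.

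Temporarily remove the items of value at most $p^{-2}$ from its configurations. By (1), only $O(K^2\log^2p)$ types remain. By Gaussian elimination (Carathéodory's theorem), reduce the support to $O(K^2\log^2p)\le\delta p$ configurations. This can be done while preserving the total amount of configurations and the amount of each remaining type.

Round these variables up, and turn the items of the configurations into slots. This uses at most $p$ bins and adds size at most $\delta pc'$. So the free space still suffices for the removed items, and Lemma 4 places them with loss at most $(p+1)p^{-2}\le2/p$.

Every deep group has at least $K^4$ bins. Except for the last group, their sizes double every $O(K)$ groups. These losses therefore sum to $O(1)$, independently of $N$.

**Assigning the items.** The slots fall into $\mathrm{poly}(K,\log N)$ *kinds*. A kind consists of equally many slots of one size in each bin of a run of consecutive bins. Top, middle and extra bins are treated as runs of length one.

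Solve the transportation problem that assigns types to sufficiently large kinds so as to maximize value. We have exhibited a fractional solution of value $(1-\delta)W-O(1)$, so the integral optimum is at least as good.

For each nonzero flow, take the next unused items of its type and the next unused slots of its kind. This gives one record.

**Removing the extra bins.** If there are extra bins, then there are $M=5\tau K$ top bins, each of capacity at least $c$. Empty the $5\tau$ least valuable top bins, and move the contents of the extra bins into them. This loses at most a $\delta$ fraction of the value. ∎

*Proof of Proposition 6.* Apply Lemmas 9 and 10 to every layout from Lemma 8, and keep the best packing. Feasibility and running time do not depend on whether the scaling is correct. If $K\le\mathrm{OPT}\le2K$, the value is at least
$$(1-O(\delta))(\mathrm{OPT}-O(1))-O(1)=\mathrm{OPT}-O(1).\qquad∎$$

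## 7. Proofs of the main results

*Proof of Theorem 1.* After each update, build the rounded instance and run Proposition 6 for each of the $O(\log N)$ scalings. Compute the true value of each resulting packing from the subtree sums, and keep the best one. Its ratio is $1-O(1/K)\ge1-\varepsilon$.

Since $\log\Lambda=O(\log\log K)$, the time is $2^{O(K(\log\log K)^2)}\log^{O(1)}N$. The inequality $xy\le x^2+y^2$ gives the additive form in the theorem.

Store the value, and store the records sorted by class and rank. There are at most $N$ nonempty records. An item query finds the item's class and rank, locates its record by binary search, and selects the bin of the resulting rank. If no record contains the item, it is unpacked. This takes $O(\log N)$ time. Scanning the records lists the solution in $O(\log N)$ time per packed item. ∎

*Proof of Corollary 2.* (a) Build the trees in $O(N\log N)$ time, compute the records once, and list the solution.

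(b) Set aside the items of size at most $1/(k+1)$. At most $k(k+1)$ items remain. Apply (a) to them with $k$ unit bins, values equal to sizes, and $\varepsilon=1/k$. The unpacked items have total size at most 1, so they fit into one more bin.

Add the small items by next fit. If this failed, each of the $k+1$ bins would have load above $k/(k+1)$. That is impossible, because the total size is at most $k$. ∎
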